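# A pointwise proof of the $\mathcal A$-harmonic approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bärlin, Gmeineder, Irving and Kristensen proved that an extremiser of an elliptic variational integral of $p$-growth differs from its $\mathcal A$-harmonic replacement by at most a superlinear function of the excess. We obtain their theorem by integrating a pointwise inequality, which follows from a Riesz potential bound and Jensen's inequality. One argument covers every $p$, and the only elliptic estimates we quote are those of the $L^2$ theory. The proof also gives a better rate.

## 1. The theorem

Let $1<p<\infty$, and write $V(z)=(1+|z|^2)^{p/2}-1$ for scalars, vectors and matrices. We make the same assumptions as [1].

**(H)** The integrand $F\in C^2(\mathbb R^{N\times n})$ satisfies $|F(z)|\le L(1+|z|^p)$. For every $m>0$ there is $\ell_m>0$ such that $t\mapsto (F-\ell_mV)(z_0+t\,\xi\otimes\eta)$ is convex whenever $|z_0|\le m$, $\xi\in\mathbb R^N$ and $\eta\in\mathbb R^n$.

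Fix $m>0$. Let $\sigma$ be a concave modulus of continuity of $F''$ on $\{|z|\le m+1\}$, and put $\omega(t)=\min\{1,t+\sigma(t)\}$. Then $\omega$ is continuous, concave and nondecreasing, with $\omega(0)=0$ and $\omega=1$ on $[1,\infty)$. In particular,
$$
\omega(t)\le\omega(\delta)\max\{1,t/\delta\}\qquad(t\ge0,\ \delta>0).\tag{1}
$$

**Theorem.** *Assume (H). Let $\Omega\subset\mathbb R^n$ be open, and let $u\in W^{1,p}_{\rm loc}(\Omega;\mathbb R^N)$ be an extremiser, that is, $\operatorname{div}F'(\nabla u)=0$ in distributions. Let $B_r=B_r(x_0)\Subset\Omega$, and let $a$ be affine with $|\nabla a|\le m$. Put $\tilde u=u-a$ and $\mathcal A=F''(\nabla a)$, and let $\tilde h$ be the weak solution of*
$$
\operatorname{div}(\mathcal A\nabla\tilde h)=0\ \text{ in }B_r,\qquad \tilde h=\tilde u\ \text{ on }\partial B_r .
$$
*Then, with $c=c(n,N,p,m,F)$,*
$$
\frac1{|B_r|}\int_{B_r}V\Big(\frac{\tilde u-\tilde h}{r}\Big)\le c\,H\Big(\frac1{|B_r|}\int_{B_r}V(\nabla\tilde u)\Big),
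\qquad H(t)=t\,\omega(\sqrt t\,)^{2/n}.
$$

The function $H$ is continuous and $H(t)/t\to0$ as $t\searrow0$. So this is the main theorem of [1], with an explicit $H$.

As in [1], the statement presupposes the classical existence of $\tilde h$ (see [6, Lemma 2] and Remark 2 below). We use only its equation and the boundary condition $\tilde u-\tilde h\in W^{1,1}_0$.

### Previous proofs

Harmonic approximation lemmas were first proved by compactness, by De Giorgi and Simon, and for Legendre–Hadamard systems by Duzaar, Grotowski and Steffen; see the survey [7]. Direct versions, which also control gradients, are due to Diening, Lengeler, Stroffolini and Verde [5] and to Cruz-Uribe and Diening [4]. These use Lipschitz truncation, as does Irving's argument for Orlicz growth [11].

The simplest proof of the theorem that I know is the one in [1]. It develops a duality argument of Gmeineder and Kristensen [9] and avoids Lipschitz truncation. It uses:

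- the global Calderón–Zygmund estimates in $W^{1,q}$ and $W^{2,q}$;
- a Poincaré–Sobolev inequality for $V$, and inequalities between $V$ and its conjugate;
- for $p<2$, a dual problem whose datum is a nonlinear truncation of the error, followed by an optimisation and an absorption;
- for $p\ge2$, a different dual problem, with a separate $L^p$ estimate when $p>2$.

### What is new

The proof below uses none of these four ingredients. Rescale to the unit ball, let $w$ be the error, and let $g$ be the Riesz potential of the excess density $V(\nabla\tilde u)$. The new observation is the pointwise inequality
$$
V(w)\le C\,\omega(\sqrt g\,)^2\,g .
$$
It comes from applying one linear estimate to two forms of the equation for $w$. Since $g$ is integrable to a power greater than one, the theorem follows by integration.

The exponent $2/n$ in $H$ also improves the corresponding exponents in [1], which are $(p-1)/n$ for $p\le2$ and $1/(n(p-1))$ for $p>2$.

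To state the linear estimate, let $B$ be the unit ball. For $f\ge0$ on $B$ put
$$
If(x)=\int_B\frac{f(y)}{|x-y|^{n-1}}\,dy .
$$

**Lemma.** *Let $\mathcal A$ be a symmetric linear map on $\mathbb R^{N\times n}$ such that, for some $\nu,\Lambda>0$,*
$$
|\mathcal A|\le\Lambda,\qquad \mathcal A(\xi\otimes\eta)\cdot(\xi\otimes\eta)\ge\nu|\xi|^2|\eta|^2\quad\text{for all }\xi,\eta.\tag{2}
$$
*If $w\in W^{1,1}_0(B;\mathbb R^N)$ and $f\in L^1(B;\mathbb R^{N\times n})$ satisfy $\operatorname{div}(\mathcal A\nabla w)=\operatorname{div}f$ in distributions, then*
$$
|w|\le C(n,N,\nu,\Lambda)\,I|f|\quad\text{a.e. in }B.
$$

The Lemma is not new. It expresses the classical bound $|\nabla_yG(x,y)|\le C|x-y|^{1-n}$ for Green's matrix; see [6, 8] for such estimates. We prove it in Section 3 from the $L^2$ theory, without constructing $G$.

Two other devices are borrowed. Jensen's inequality for the Riesz kernel is the usual route to Poincaré inequalities in Orlicz spaces [3], and it is used for that purpose in [1]. Splitting the linearisation error according to the size of the gradient is standard in partial regularity; see for example [2].

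## 2. Proof of the theorem

**Preliminaries.** The function $V$ is convex and increasing on $[0,\infty)$. It is comparable to $t^2$ on bounded intervals and to $t^p$ on $[1,\infty)$. Hence $V(Kt)\le C(K,p)V(t)$ for every $K>0$.

Put $z_0=\nabla a$ and
$$
R(z)=\mathcal Az-F'(z_0+z)+F'(z_0).
$$
Since $V''(z_0)\ge(1+m^2)^{-3/2}\,\mathrm{Id}$, hypothesis (H) gives (2) with $\nu=\ell_m(1+m^2)^{-3/2}$. It also makes $F$ convex along rank-one lines. Thus $\pm F'(z)\cdot e\le F(z\pm e)-F(z)$ for each coordinate matrix $e$, and so $|F'(z)|\le C(1+|z|^p)$. This bound and Taylor's formula give, for a large enough $\Lambda=\Lambda(n,N,p,m,F)$,
$$
|R(z)|\le\Lambda\,\omega(|z|)\,|z|\quad(|z|\le1),\qquad |R(z)|\le\Lambda|z|^p\quad(|z|\ge1).\tag{3}
$$

From now on, $\lesssim$ hides constants depending only on $n,N,p,\nu,\Lambda$. By (1) and (3),
$$
|R(z)|\lesssim\omega(\delta)\Big(|z|+\frac{V(z)}{\delta}\Big)\qquad\text{for all }z\text{ and all }0<\delta\le1.\tag{4}
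$$
For $|z|\ge1$ we have used $1=\omega(1)\le\omega(\delta)/\delta$.

For $x\in B$ set
$$
v(x)=\frac{\tilde u(x_0+rx)}r,\qquad w(x)=\frac{(\tilde u-\tilde h)(x_0+rx)}r,
$$
and let
$$
E=\frac1{|B|}\int_BV(\nabla v),\qquad g=I\big(V(\nabla v)\big).
$$
We must show that $\int_BV(w)\lesssim H(E)$.

**Step 1: two bounds for the error.** The equations for $\tilde h$ and for $u$ give, in turn,
$$
\operatorname{div}(\mathcal A\nabla w)=\operatorname{div}(\mathcal A\nabla v)=\operatorname{div}R(\nabla v).
$$
Both $\mathcal A\nabla v$ and $R(\nabla v)$ are integrable. By the Lemma, almost everywhere in $B$,
$$
|w|\lesssim I|\nabla v|\qquad\text{and}\qquad|w|\lesssim I|R(\nabla v)|.\tag{5}
$$
If $E=0$, then $w=0$. So assume $E>0$, in which case $g>0$ everywhere.

**Step 2: the pointwise inequality.** For $x\in B$, the measure $|x-y|^{1-n}dy$ on $B$ has mass between two positive constants depending only on $n$. Jensen's inequality therefore gives
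$$
V(I|\nabla v|)\lesssim g.\tag{6}
$$
We claim that at every point $x$ where (5) holds,
$$
V(w)\lesssim\omega(\sqrt g\,)^2\,g.\tag{7}
$$

If $g(x)\ge1$, then $\omega(\sqrt{g(x)})=1$, and (7) follows from (6) and the first bound in (5).

If $g(x)<1$, put $\delta=\sqrt{g(x)}$. By (6), $I|\nabla v|(x)$ lies in a fixed bounded interval, on which $V(t)$ is comparable to $t^2$. So (6) gives $I|\nabla v|(x)\lesssim\delta$. The second bound in (5), together with (4), now yields
$$
|w(x)|\lesssim\omega(\delta)\Big(I|\nabla v|(x)+\frac{g(x)}\delta\Big)\lesssim\omega(\delta)\,\delta .
$$
Since $\omega(\delta)\delta\le1$, we get $V(w(x))\lesssim\omega(\delta)^2\delta^2$, which is (7).

**Step 3: integration.** For $s=1$ and $s=1+\frac1n$ we have $s(n-1)<n$, so $|x|^{1-n}\in L^s(B_2(0))$. Minkowski's integral inequality gives $\|g\|_{L^s(B)}\lesssim E$ for both exponents. By $\omega\le1$ and (1),
$$
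\omega(\sqrt g\,)^2\le\omega(\sqrt g\,)^{2/n}\le\omega(\sqrt E\,)^{2/n}\big(1+(g/E)^{1/n}\big).
$$
Inserting this in (7), we obtain
$$
\int_BV(w)\lesssim\omega(\sqrt E\,)^{2/n}\Big(\int_Bg+E^{-1/n}\int_Bg^{1+1/n}\Big)\lesssim\omega(\sqrt E\,)^{2/n}E=H(E).\qquad\blacksquare
$$

## 3. Proof of the Lemma

If $n=1$, then $\mathcal Aw'$ equals $f$ minus its mean, and $|w|\le\|w'\|_1\lesssim\|f\|_1=I|f|$. So let $n\ge2$, and write $\mathcal L\varphi=-\operatorname{div}(\mathcal A\nabla\varphi)$.

### The two facts we quote

**Solvability.** By (2) and Plancherel's theorem, $\int\mathcal A\nabla\varphi\cdot\nabla\varphi\ge\nu\|\nabla\varphi\|_2^2$ on $W^{1,2}_0(B)$. So the Lax–Milgram lemma applies. In particular, each $f\in L^2(B;\mathbb R^{N\times n})$ determines a unique $Tf\in W_0^{1,2}(B;\mathbb R^N)$ with $\mathcal LTf=-\operatorname{div}f$. Testing this equation and using the symmetry of $\mathcal A$ gives
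$$
\|\nabla Tf\|_2\le\nu^{-1}\|f\|_2,\qquad\int_Bk\cdot\nabla Tf=\int_Bf\cdot\nabla Tk\qquad(f,k\in L^2).\tag{8}
$$

**Regularity.** Let $\varphi\in W^{1,2}_0(B;\mathbb R^N)$. If $\mathcal L\varphi\in C_c^\infty(B)$, then $\varphi\in C^\infty(\overline B)$. If $\mathcal L\varphi=0$ in $B\cap B_\rho(x)$, where $x\in\overline B$ and $0<\rho\le1$, then $\varphi$ is smooth in $\overline B\cap B_\rho(x)$ and
$$
|\nabla\varphi(x)|\lesssim\rho^{-n/2}\|\nabla\varphi\|_{L^2(B\cap B_\rho(x))}.\tag{9}
$$

This is the textbook interior and boundary $W^{j,2}$ regularity, proved by difference quotients [13, Chapter 4]. To obtain the form (9), dilate by $1/\rho$ and use $W^{j,2}\subset C^1$ for $j>1+n/2$. If $\operatorname{dist}(x,\partial B)\ge\rho/8$, apply the interior estimate on $B_{\rho/8}(x)$ to $\varphi$ minus its mean. Otherwise apply the boundary estimate and Poincaré's inequality on $B\cap B_{\rho/2}(x/|x|)$. The constants are uniform in $\rho$ because the dilated boundaries are spheres of radius at least $1$.

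### The argument

**Step 1: decay away from the source.** We apply (9) twice, with a duality step in between, as is usual for kernel bounds (compare [10, 12]).

Let $f\in L^2$ have compact support in $B$, and let $x\in B$ satisfy $d=\operatorname{dist}(x,\operatorname{supp}f)>0$. Put $k=\mathbf 1_{B\cap B_{d/2}(x)}\nabla Tf$. For $y\in\operatorname{supp}f$, the field $k$ vanishes on $B_{d/2}(y)$. So (9) and (8) give $|\nabla Tk(y)|\lesssim d^{-n/2}\|k\|_2$. Hence
$$
\|k\|_2^2=\int_Bk\cdot\nabla Tf=\int_Bf\cdot\nabla Tk\lesssim d^{-n/2}\|f\|_1\|k\|_2 .
$$
Applying (9) to $Tf$, we find
$$
|\nabla Tf(x)|\lesssim d^{-n/2}\|k\|_2\lesssim d^{-n}\|f\|_1 .
$$

Now suppose that $\operatorname{supp}f\subset\overline{B_\varepsilon(y)}\subset B$ and $|x-y|\ge2\varepsilon$. Integrate the last bound along the ray from $x$ pointing away from $y$, up to $\partial B$, where $Tf=0$. This gives
$$
|Tf(x)|\lesssim\|f\|_1\int_{|x-y|}^\infty t^{-n}\,dt\lesssim\frac{\|f\|_1}{|x-y|^{n-1}}.\tag{10}
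$$

**Step 2: smooth functions.** Let $\varphi\in C^\infty(\overline B;\mathbb R^N)$ vanish on $\partial B$, and let $y\in B$. We show that
$$
|\nabla\varphi(y)|\lesssim I|\mathcal L\varphi|(y).\tag{11}
$$

Suppose first that $\mathcal L\varphi=0$ near $y$. For a unit matrix $\zeta$, put $f_\varepsilon=\zeta\,\mathbf 1_{B_\varepsilon(y)}/|B_\varepsilon(y)|$. For small $\varepsilon$, (10) gives
$$
\Big|\int_Bf_\varepsilon\cdot\nabla\varphi\Big|=\Big|\int_BTf_\varepsilon\cdot\mathcal L\varphi\Big|\lesssim I|\mathcal L\varphi|(y).
$$
Letting $\varepsilon\to0$ and taking the supremum over $\zeta$ proves (11) in this case.

In general, let $P$ be the first-order Taylor polynomial of $\varphi$ at $y$, and let $\chi\in C_c^\infty(B)$ equal $1$ near $0$. For $0<\rho<1-|y|$ put
$$
\varphi_\rho=\varphi-\chi\Big(\frac{\cdot-y}{\rho}\Big)(\varphi-P).
$$
This function equals $P$ near $y$ and equals $\varphi$ outside $B_\rho(y)$. By Taylor's theorem its second derivatives are bounded uniformly in $\rho$. The first case therefore gives
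$$
|\nabla\varphi(y)|=|\nabla\varphi_\rho(y)|\lesssim I|\mathcal L\varphi_\rho|(y)\le I|\mathcal L\varphi|(y)+O(\rho).
$$
Letting $\rho\to0$ proves (11).

**Step 3: conclusion.** Let $w$ and $f$ be as in the Lemma. Given $\psi\in C_c^\infty(B;\mathbb R^N)$, let $\varphi\in C^\infty(\overline B)$ solve $\mathcal L\varphi=\psi$ with $\varphi=0$ on $\partial B$. Cutting $\varphi$ off near $\partial B$ gives functions in $C_c^\infty(B)$ whose gradients converge to $\nabla\varphi$ boundedly and pointwise. So $\varphi$ is an admissible test function in the equation for $w$. By (11) and Fubini's theorem,
$$
\Big|\int_Bw\cdot\psi\Big|=\Big|\int_B\mathcal A\nabla w\cdot\nabla\varphi\Big|=\Big|\int_Bf\cdot\nabla\varphi\Big|\lesssim\int_B|f|\;I|\psi|=\int_B|\psi|\;I|f| .
$$
Take $\psi$ to be a unit vector times a mollifier concentrating at a common Lebesgue point $x$ of $w$ and $I|f|\in L^1(B)$. In the limit we obtain $|w(x)|\lesssim I|f|(x)$. $\blacksquare$

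## 4. Remarks

**1. Constants.** Besides the equation for $u$, the proof uses only (2) and (3). Dividing $F$ by $\nu$ changes neither the extremisers nor $\tilde h$. Hence $c=c(n,N,p,\Lambda/\nu)$, while $H$ depends only on $n$ and $\omega$. This recovers the refinement in [1, Remark 2.5].

**2. The comparison map.** The Lemma with $f=0$ shows that $\tilde h$ is unique in $\tilde u+W^{1,1}_0$. For $p\ge2$ it exists by Lax–Milgram. For $p<2$, the $L^p$ theory is needed only to know that $\tilde h$ is a Sobolev function up to the boundary; the map itself can be constructed without it.

Indeed, by the Lemma, $T$ extends continuously to a map $L^1\to L^1$ with $|Tf|\lesssim I|f|$. The extension is characterised by $\int Tf\cdot\mathcal L\varphi=\int f\cdot\nabla\varphi$ for all $\varphi\in C^\infty(\overline B)$ vanishing on $\partial B$. Therefore $v-T(\mathcal A\nabla v)$ is $\mathcal A$-harmonic and coincides with the rescaled Sobolev solution. Moreover $T(\mathcal A\nabla v)=T(R(\nabla v))$, so (5) holds for $w=T(\mathcal A\nabla v)$. With this definition of the comparison map, Section 2 also applies unchanged when $p=1$.
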